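\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Packing Steiner Trees at Edge-Connectivity $(9/4+\epsilon)k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kriesell conjectured that a graph has $k$ edge-disjoint trees containing a set $S$ of terminals whenever every cut separating $S$ has at least $2k$ edges. The best published result requires $5k+4$ edges. We show that $(9/4+\epsilon)k$ edges suffice once $k\geq C_\epsilon\log^2|S|$. In this range, the conjecture therefore holds to within a factor $9/8+o(1)$; the conjecture itself remains open. It follows that the cut relaxation for Steiner trees in hypergraphs of rank three has integrality gap at most $9/4$. To prove the result, we uncross the minimum cuts and study a linear program attached to each member of the resulting laminar family. We formulate this program so that all of its extreme points can be reduced, except for systems on two vertices and one system on three vertices, which we solve directly. A semi-random construction then turns the fractional solutions into disjoint trees.
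\end{abstract}

\section{Introduction}\label{sec:intro}
Let $G$ be a finite graph, possibly with parallel edges, and let $S$ be a set of at least two vertices, called \emph{terminals}. An \emph{$S$-tree}, or Steiner tree, is a tree in $G$ containing $S$. The set $S$ is \emph{$\lambda$-edge-connected} if every cut with terminals on both sides has at least $\lambda$ edges. Every $S$-tree meets every such cut, so connectivity limits the number of edge-disjoint $S$-trees. The Steiner tree packing problem asks how well connectivity also bounds this number from below.

When all vertices are terminals, the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tutte} shows that connectivity $2k$ guarantees $k$ edge-disjoint trees, and the factor $2$ is optimal. Kriesell \cite{Kriesell} conjectured that $2k$ suffices for every $S$, and proved this when all nonterminals have even degree. Frank, Kir\'aly and Kriesell \cite{FKK} showed that $3k$ suffices when no two nonterminals are adjacent.

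The first linear bound for general graphs is due to Lau \cite{Lau}, who obtained $26k$ and later $24k$. His proof divides the graph along a minimum cut and extends a packing from one side to the other. West and Wu \cite{WW} lowered the bound to $6.5k$ by leaving edges unused at each cut. DeVos, McDonald and Pivotto \cite{DMP} reached $5k+4$ by rounding a fractional basis of a matroid. To our knowledge, this is the best published bound.

The difficulty lies with nonterminals of degree three. Such a vertex cannot be removed by splitting off, and it can serve only one tree. If trees are assembled from edge-disjoint paths between terminals, then connectivity $3k$ is needed, and even this is not always enough \cite{WW,CKKV}. Any smaller constant requires many of these vertices to contribute all three of their edges.

This leads to the question studied here: \emph{how close to the conjectured factor $2$ can one come in arbitrary graphs?} We prove that the factor $9/4+\epsilon$ suffices when $k\geq C_\epsilon\log^2|S|$. Equivalently, connectivity $(9/4+\epsilon)k+O_\epsilon(\log^2|S|)$ suffices for every $k$. We do not reach the factor $2$, and we do not improve on \cite{DMP} when $k$ is small compared with $\log^2|S|$.

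The proof keeps the division along minimum cuts from \cite{Lau,WW,DMP}, but changes the information passed across a cut. Each tree is given at most one distinguished edge of the cut, which plays the part of the entering arc in Edmonds' theorem on disjoint branchings \cite{Edmonds}. The required probabilities are linear in the edge weights. We may therefore pass to extreme points and count their support, as in Jain's work \cite{Jain}. Two choices make this count succeed. Only three quarters of the trees receive a distinguished edge, and each cubic vertex on the boundary of a cut is represented by two independent variables. The passage to disjoint trees follows R\"odl's nibble method \cite{Rodl}.

\subsection*{Layout of this paper}
Section~\ref{sec:prelim} collects the published tools, and Section~\ref{sec:main} states the results. Section~\ref{sec:local} solves the fractional problem inside one cut. Section~\ref{sec:levels} decomposes a graph into such problems. The trees are constructed in Section~\ref{sec:construction}, and the construction is analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:conclusion} explains what prevents the method from going further.

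\section{Preliminaries}\label{sec:prelim}
We write $\delta(X)$ for the set of edges with exactly one end in $X$. An edge or hyperedge \emph{crosses} $X$ if it meets both $X$ and its complement. For weights $x_e$, we put $x(A)=\sum_{e\in A}x_e$. Logarithms are to base two.

\subsection*{Splitting off}
To \emph{split off} edges $uv$ and $vw$ at $v$ is to replace them by an edge $uw$, which is discarded if it is a loop.

\begin{theorem}[Mader \cite{Mader}]\label{thm:mader}
Let $v$ be a vertex of a connected graph, of degree two or at least four, that is incident with no cut edge. Some pair of edges can be split off at $v$ without changing the edge-connectivity between any two other vertices.
\end{theorem}

Scaling weights to even multiplicities and applying the theorem repeatedly gives the following form.

\begin{corollary}\label{cor:split}
Let $H$ be a graph with nonnegative rational weights in which every cut has weight at least $1$, and let $v$ be a vertex. There is a rationally weighted graph $H^v$ on the same vertices in which $v$ is isolated, no edge avoiding $v$ is lighter than in $H$, no cut is heavier than in $H$, and every cut separating two vertices other than $v$ has weight at least $1$.
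\end{corollary}

\subsection*{Matroid union}
Let $\Gamma$ be a hypergraph on $U$ and $\pi$ a partition of $U$. Contract each block of $\pi$ to a vertex, and let $\df(\Gamma,\pi)$ be the resulting number of components minus one. The next statement is the disjoint bases theorem, applied to contractions of a graphic matroid.

\begin{theorem}[Edmonds and Fulkerson \cite{EF}]\label{thm:union}
Let $\Gamma_1,\ldots,\Gamma_k$ be hypergraphs and $W$ a graph, all on $U$. Suppose that, for every partition $\pi$ of $U$, at least $\sum_i\df(\Gamma_i,\pi)$ edges of $W$ join different blocks. Then $W$ has disjoint edge sets $W_1,\ldots,W_k$ such that every $\Gamma_i\cup W_i$ is connected.
\end{theorem}

\subsection*{Cut counting and concentration}
\begin{theorem}[Karger and Stein \cite{KS}]\label{thm:karger}
If every cut of a weighted graph on $N$ vertices has weight at least $1$, then, for each integer $j\geq1$, at most $N^{2j}$ cuts have weight at most $j$.
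\end{theorem}

Besides Chernoff's bound, we use Freedman's inequality in the following form, obtained by bounding each conditional variance by $M$ times the conditional mean of the absolute increment.

\begin{theorem}[Freedman \cite{Freedman}]\label{thm:freedman}
Let $(Z_j)$ be a martingale such that, with probability one, $|Z_j-Z_{j-1}|\leq M$ for all $j$ and $\sum_j\mathbb E[\,|Z_j-Z_{j-1}|\mid\text{past}\,]\leq B$. Then, for $a>0$,
\[
\Pr\Bigl(\max_j|Z_j-Z_0|\geq a\Bigr)\leq2\exp\Bigl(-\frac{a^2}{2M(B+a)}\Bigr).
\]
\end{theorem}

\section{Main Results}\label{sec:main}
\begin{theorem}[Packing Steiner trees]\label{thm:main}
For every $\epsilon>0$ there is a constant $C$ with the following property. If $k\geq C\log^2|S|$ and $S$ is $(9/4+\epsilon)k$-edge-connected in $G$, then $G$ has $k$ edge-disjoint $S$-trees.
\end{theorem}

The next consequence involves no restriction on $|S|$. The primal-dual algorithm of Zhao, Nagamochi and Ibaraki \cite{ZNI} gives the factor $3$ for this problem.

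\begin{corollary}[Integrality gap]\label{cor:gap}
Consider a hypergraph with hyperedges of size at most three, costs $c_e\geq0$, and terminal set $S$. Suppose $x\geq0$ gives weight at least $1$ to every cut separating $S$. Then some set of hyperedges of cost at most $\frac94\sum_e c_ex_e$ connects $S$.
\end{corollary}
\begin{proof}
By approximation from above, we may assume that $x$ is rational. Take $N$ with $Nx$ integral, and replace each hyperedge $e$ by $Nx_e$ stars with new centers. Then $S$ is $N$-edge-connected. As $N\to\infty$, Theorem~\ref{thm:main} gives $(4/9-o(1))N$ edge-disjoint $S$-trees, whose leaves we may take to be terminals. Each center lies in at most one of them. The cheapest tree therefore corresponds to hyperedges of cost at most $(9/4+o(1))\sum_e c_ex_e$.
\end{proof}

Theorem~\ref{thm:main} rests on a fractional statement about the inside of one minimum cut, for which we need two definitions.

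\begin{definition}[Balanced systems]
A \emph{system} on a finite set $U$, $|U|\geq2$, is a finite family of \emph{elements} $e$ with weights $x_e\geq0$. There are four kinds:
\begin{itemize}
\item a \emph{link} has two distinct ends in $U$, and a \emph{triple} has three;
\item a \emph{stub} has one end, called its \emph{head};
\item a \emph{hook} $(u;v)$ has two distinct ends, its \emph{head} $u$ and its \emph{tail} $v$.
\end{itemize}
Stubs and hooks are called \emph{entries}. For $X\subseteq U$, put $d(X)=\sum_e x_ea_e(X)$, where
\[
a_e(X)=\begin{cases}
\one[e\text{ crosses }X],&e\text{ a link or triple},\\
\one[u\in X],&e\text{ a stub at }u,\\
\one[u\in X]\,(1+\one[v\notin X]),&e=(u;v).
\end{cases}
\]
A set $X$ is \emph{tight} if $d(X)=1$. The system is \emph{balanced} if $d(X)\geq1$ for all nonempty $X$, and $U$ and all singletons are tight. In particular, its entries then have total weight $1$.
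\end{definition}

\begin{definition}[Admissible patterns]
A \emph{pattern} consists of the following data.
\begin{enumerate}[label=(\roman*)]
\item Each link, triple or hook $e$ has a set $T_e$ of its ends with $|T_e|\neq1$, and these sets form a connected hypergraph on $U$. We call $e$ \emph{used} if $T_e\neq\emptyset$.
\item At most one entry is the \emph{leader}. A hook that is the leader is used.
\item Each vertex \emph{marks} at most one element. The head of the leader marks the leader. Any other vertex $u$ may mark a link or triple $e$ with $u\in T_e$.
\end{enumerate}
A random pattern is \emph{admissible} if it has the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item Each entry $e$ is the leader with probability exactly $\frac34x_e$.
\item Each hook $e$ is used with probability at most $x_e$.
\item Each link or triple $e$ is used with probability at most $\frac94x_e$, and each of its ends $u$ satisfies
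\[
\Pr(u\text{ marks }e)\leq\tfrac34x_e,\qquad
\Pr(u\in T_e\text{ and }u\text{ does not mark }e)\leq\tfrac54x_e.
\]
\end{enumerate}
\end{definition}

\begin{theorem}[Patterns for balanced systems]\label{thm:local}
Every balanced system has an admissible random pattern.
\end{theorem}

\section{Proof of the theorem on balanced systems}\label{sec:local}
We first give two reductions, and then identify the systems to which they do not apply.

\subsection{Tight sets and heavy triples}
\begin{lemma}[Gluing]\label{lem:glue}
Suppose a balanced system on $U$ has a tight set $X$ with $2\leq|X|<|U|$. If Theorem~\ref{thm:local} holds on all smaller ground sets, then it holds for this system.
\end{lemma}
\begin{proof}
Define an \emph{outer} system, in which $X$ is contracted to a vertex $z$, and an \emph{inner} system on $X$. An element $e$ is treated according to the table below. Here $u,v\in X$ and $w\notin X$, and weights are $x_e$ unless shown.
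\begin{center}
\begin{tabular}{clll}
\toprule
&Element $e$&Outer system&Inner system\\
\midrule
(a)&link or triple inside $X$&none&$e$\\
(b)&element with no end in $X$&$e$&none\\
(c)&link or triple meeting $X$ only in $u$&$e$, with $z$ for $u$&stub at $u$\\
(d)&triple $\{u,v,w\}$&link $\{z,w\}$&$(u;v)$ and $(v;u)$, weight $x_e/2$ each\\
(e)&entry inside $X$&stub at $z$&$e$\\
(f)&hook $(u;w)$&hook $(z;w)$&stub at $u$, weight $2x_e$\\
(g)&hook $(w;u)$&hook $(w;z)$&none\\
\bottomrule
\end{tabular}
\end{center}
In each row, both systems preserve the contribution of $e$ to $d$ on the corresponding sets. Both are therefore balanced and have admissible random patterns.

The inner leader comes from $e$ with probability $\frac34x_ea_e(X)$. In the outer pattern, $z$ marks the image of $e$ with at most this probability, and with exactly this probability in case (e). Hence we can couple the patterns so that, whenever $z$ marks the image of $e$, the inner leader comes from $e$. In case (e), the converse also holds.

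Keep the outer leader. In cases (a) and (e), take $T_e$ and the marks from the inner pattern. In cases (b), (c), (f) and (g), take them from the outer pattern, replacing $z$ by $u$. If this makes $u$ mark $e$, then the inner leader is a stub at $u$, so $u$ marks nothing else. Conditions (A1)--(A3) are inherited in all these cases.

In case (d), put $u$ and $v$ in $T_e$ if either inner hook is used. If the outer link is used, put $w$ in $T_e$. If it is used but not marked by $z$, also put a uniformly chosen one of $u,v$ in $T_e$. When $z$ does mark the link, one of the hooks is the inner leader. Thus $T_e$ meets $X$ whenever it contains $w$. Let $w$ mark $e$ if it marks the link, and let $u$ mark $e$ if $(u;v)$ is the inner leader; treat $v$ symmetrically.

The bounds at $w$ are inherited, and $u$ marks $e$ with probability $\frac38x_e$. If $u$ lies in $T_e$ without marking $e$, then $(u;v)$ is used without being the leader, or $(v;u)$ is used, or $u$ was the randomly chosen end. The total probability is at most
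\[
\tfrac18x_e+\tfrac12x_e+\tfrac58x_e=\tfrac54x_e.
\]
If $e$ is used, then a hook is used, or the link is used and not marked by $z$. This has probability at most $x_e+\frac54x_e$. Finally, the inner pattern connects $X$ and the outer pattern connects the contraction, so the combined pattern is connected.
\end{proof}

\begin{lemma}[Heavy triples]\label{lem:heavy}
Let $e$ be a triple with $x_e\geq1/2$ in a balanced system. Replace it by the three links on its ends, each of weight $x_e/2$. The new system is balanced, and an admissible random pattern for it gives one for the original system.
\end{lemma}
\begin{proof}
The function $d$ is unchanged. Let $T_e$ be the union of the used links among the three, and transfer their marks to $e$. Each end lies in two links, so the bounds at the ends hold. Also, $\Pr(e\text{ is used})\leq1\leq\frac94x_e$.
\end{proof}

\subsection{Two small systems}
\begin{lemma}\label{lem:two}
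Theorem~\ref{thm:local} holds when $|U|=2$.
\end{lemma}
\begin{proof}
Let $U=\{u,v\}$, let the stubs at $u$ and $v$ have total weights $s_u\geq s_v$, and put $\sigma=s_u+s_v$. The hooks weigh $1-\sigma$. Since $d(\{u\})+d(\{v\})=2$, the links weigh $\sigma/2$. It follows that $s_u\leq\min\{\sigma,1-\sigma/2\}$, and so
\begin{equation}\label{eq:two}
\tfrac34s_u-\tfrac58\sigma\leq\min\{\tfrac18\sigma,\ \tfrac34-\sigma\}\leq\tfrac14(1-\sigma).
\end{equation}
For the last inequality, use the first term when $\sigma\leq2/3$ and the second otherwise.

Use exactly one element, choosing a link $e$ with probability $2x_e$ and a hook $e$ with probability $x_e$. A chosen hook is made the leader with probability $3/4$. This leaves an event of probability $\frac14(1-\sigma)$ with a used hook and no leader.

Let $E$ be the event that a link is used, so $\Pr(E)=\sigma$. Make a stub at $v$ the leader on a part of $E$ of probability $\frac34s_v\leq\frac38\sigma$. Make a stub at $u$ the leader on a disjoint part of $E$ of probability $\min\{\frac34s_u,\frac58\sigma\}$. By \eqref{eq:two}, the rest of the required probability $\frac34s_u$ fits in the event left over above. Stubs with a common head are chosen in proportion to their weights.

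Each vertex now has a part of $E$ of probability $\frac38\sigma$ on which it is not the head of the leader. Let it mark the link there. Choosing these parts independently of which link is used gives (A3).
\end{proof}

The \emph{triangle system} has $U=\mathbb Z_3$, the triple $U$, and the hooks $h_j=(j;j+1)$ for $j\in\mathbb Z_3$. All four weights are $1/3$.

\begin{lemma}\label{lem:triangle}
The triangle system has an admissible random pattern.
\end{lemma}
\begin{proof}
Choose $j$ uniformly, and independently choose one of three options.
\begin{itemize}
\item With probability $1/4$, use $h_j$ and $h_{j+1}$, with leader $h_j$.
\item With probability $1/2$, use the leader $h_j$, and use the triple on $\{j+1,j+2\}$, marked by $j+2$.
\item With probability $1/4$, use the triple on all of $U$, with no leader and no marks.
\end{itemize}
Each hook is used with probability $1/3$ and is the leader with probability $1/4$. The triple is used with probability $3/4$. A given vertex marks it with probability $1/6$, and is an unmarked used end with probability $5/12$.
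\end{proof}

\subsection{Extreme systems}
For a fixed family of elements, the balanced weightings form a bounded polytope. Call a system \emph{extreme} if its weights are positive and form a vertex of this polytope.

\begin{proposition}\label{prop:extreme}
Consider an extreme system with $|U|\geq3$. Suppose that its only tight sets are $U$ and the singletons, and that every triple has weight less than $1/2$. Then it is the triangle system.
\end{proposition}
\begin{proof}
Put $N=|U|$. There are only $N+1$ tight constraints, so there are at most $N+1$ elements. A link $e=\{u,v\}$ satisfies $1<d(\{u,v\})\leq2-2x_e$. Thus links also have weight less than $1/2$.

Let $\mu(u)$ be the weight of the entries with head $u$, and let $\tau(u)$ be the weight of the hooks with tail $u$. Let $r(u)$ be the contribution of entries to $d(\{u\})$, so that $\mu(u)\leq r(u)\leq2\mu(u)$. If the hooks have total weight $h$, then
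\[
\sum_u\mu(u)=1,\qquad\sum_u r(u)=1+h,\qquad\sum_u\tau(u)=h.
\]
The links and triples at $u$ weigh $1-r(u)$. Therefore $d(U\setminus\{u\})=2-r(u)-\mu(u)+\tau(u)$. This set is not tight, which gives
\begin{equation}\label{eq:cosingleton}
r(u)+\mu(u)<1+\tau(u).
\end{equation}
Let $B$ be the set of heads of entries. Summing \eqref{eq:cosingleton} over $B$ gives $2+h<|B|+h$, so $|B|\geq3$. Moreover, $r(u)<1$ for all $u$. Indeed, $r(u)=1$ would imply $\mu(u)\geq1/2\geq1-\mu(u)\geq\tau(u)$, contrary to \eqref{eq:cosingleton}.

We now count incidences between vertices and links or triples. There are at least $|B|$ entries, so there are at most $3(N+1-|B|)$ such incidences. A vertex outside $B$ has at least three, because all weights are below $1/2$. At most three incidences remain for $B$, and each vertex of $B$ has at least one. Equality must hold throughout. Hence $|B|=3$, there are exactly three entries, and there are no links. Each vertex of $B$ lies in exactly one triple, and every other vertex lies in exactly three.

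In particular, $r(u)>1/2$ on $B$. A stub would thus weigh more than $1/2$, and each other entry more than $1/4$. This is impossible, so all three entries are hooks, and $\sum_{u\in B}(1-r(u))=1$.

If $U\neq B$, then $d(U\setminus B)\leq1$, since only triples meeting $B$ contribute. Thus $U\setminus B$ is a single vertex. Its three triples have six incidences with $B$, a contradiction. Consequently, $U=B$ and there is just one triple. The values $r(u)$ are then equal, so all weights are $1/3$. By \eqref{eq:cosingleton}, every vertex is the tail of a hook. The hooks therefore form a directed triangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Use induction on $|U|$, and then on the number of triples. The case $|U|=2$ is Lemma~\ref{lem:two}. Conditions (A1)--(A3) are preserved by convex combinations, so, after deleting elements of weight zero, it suffices to treat extreme systems. If neither Lemma~\ref{lem:glue} nor Lemma~\ref{lem:heavy} applies, Proposition~\ref{prop:extreme} and Lemma~\ref{lem:triangle} finish the proof.
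\end{proof}

\section{Decomposing the graph into levels}\label{sec:levels}
Let $n=|S|$, and suppose $S$ is $\lambda$-edge-connected, where $\lambda\geq2$ is an integer. We start with a standard reduction; compare \cite{Kriesell4,DMP}.

Attach a new vertex to each terminal by $\lambda$ parallel edges, and regard the new vertices as the terminal set $S$. Attach one more new vertex $s_0$ to an old terminal in the same way. As long as $S\cup\{s_0\}$ remains $\lambda$-edge-connected, delete edges, delete isolated vertices, and split off pairs at vertices outside $S\cup\{s_0\}$. A packing in the resulting graph gives a packing in the original one.

Denote the resulting graph again by $G=(V,E)$. It is connected and has no cut edge. The vertices of $S\cup\{s_0\}$ have degree $\lambda$, and all others have degree three by Theorem~\ref{thm:mader}. Call $X\subseteq V\setminus\{s_0\}$ a \emph{shore} if it meets $S$ and $|\delta(X)|=\lambda$. Since no edge can be deleted, each edge lies in $\delta(X)$ for some shore $X$.

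Fix a maximal laminar family $\cL$ of shores. It contains $V\setminus\{s_0\}$ and all singletons of $S$.

\begin{lemma}\label{lem:uncross}
Every edge lies in $\delta(X)$ for some $X\in\cL$.
\end{lemma}
\begin{proof}
Say that two sets \emph{overlap} if they intersect and neither contains the other. Given $e$, choose a shore $X$ with $e\in\delta(X)$ that overlaps as few members of $\cL$ as possible. Suppose it overlaps $Y\in\cL$.

If $X\cap Y$ meets $S$, submodularity of cuts shows that $X\cap Y$ and $X\cup Y$ are shores, and that no edge joins $X\setminus Y$ to $Y\setminus X$. Otherwise, posimodularity shows that $X\setminus Y$ and $Y\setminus X$ are shores, and that no edge joins $X\cap Y$ to $V\setminus(X\cup Y)$. In either case, $e$ leaves one of the two new shores. By laminarity, each of them overlaps fewer members of $\cL$ than $X$ does, a contradiction. Thus $X\in\cL$ by maximality.
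\end{proof}

A \emph{level} is a member $P\in\cL$ that is not a singleton. Its \emph{children} are the maximal members of $\cL$ properly contained in it, and $U=U(P)$ denotes the set of children.

Let $v\in P$ lie in no child. Then $v$ has degree three, and by Lemma~\ref{lem:uncross} it is not adjacent to another such vertex of $P$. At most one edge at $v$ leaves $P$, since otherwise $|\delta(P\setminus\{v\})|<\lambda$. Likewise, at most one edge joins $v$ to a given child $Y$, since otherwise $|\delta(Y\cup\{v\})|<\lambda$. It follows that $|U|\geq2$, so there are fewer than $n$ levels. It also follows that the level has four kinds of \emph{elements}:
\begin{itemize}
\item a \emph{link} is an edge between two children;
\item a \emph{triple} is a vertex $v$ as above with edges to three children;
\item a \emph{stub} is an edge of $\delta(P)$ whose end in $P$ lies in a child;
\item a \emph{fork} is an edge of $\delta(P)$ ending at a vertex $v$ as above, together with the two \emph{lower edges} from $v$ to children.
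\end{itemize}
The children met by an element are its \emph{ends}. We identify stubs and forks with the edges of $\delta(P)$.

For nonempty $X\subseteq U$, let $I(X)$ be the set of links and triples crossing $X$. Let $R(X)$ be the set of stubs and forks with an end in $X$, and $F(X)\subseteq R(X)$ the set of forks with exactly one end in $X$. Put
\[
D(X)=|I(X)|+|R(X)|.
\]
This is the size of a cut of $G$: take the children in $X$ together with each vertex $v$ as above that has at least two neighbors in them. Hence $D(X)\geq\lambda$, with equality for $U$ and for singletons. For $X\neq U$,
\[
2|I(X)|+|F(X)|+\lambda=D(X)+D(U\setminus X)\geq2\lambda.
\]
Together with $D(X)\leq|I(X)|+\lambda$, this yields
\begin{equation}\label{eq:IF}
|I(X)|+|F(X)|\geq D(X)/3.
\end{equation}

For weights $y$ on the elements, define a graph $H(y)$ on $U\cup\{\rho\}$, where $\rho$ is a new vertex. Regard $\rho$ as an additional end of each stub and fork. An element with two ends gives an edge of weight $y_e$, and one with three ends gives a triangle with weights $y_e/2$. The cut $X\subseteq U$ has weight $y(I(X)\cup R(X))$. This is also the value $d(X)$ in the system obtained by replacing each fork with its two opposite hooks, each of weight $y_e/2$.

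Let $H_0$ be the graph obtained when all $y_e=1/\lambda$. Theorem~\ref{thm:karger}, applied to $H_0$, gives
\begin{equation}\label{eq:count}
|\{X:D(X)\leq j\lambda\}|\leq(n+1)^{2j}\qquad(j=1,2,\ldots).
\end{equation}

\section{Constructing the trees}\label{sec:construction}
We may assume $\epsilon\leq1/4$. Put $\lambda=\lceil(9/4+\epsilon)k\rceil$ and $p=1-9k/(4\lambda)$, so that $p\geq2\epsilon/5$. Choose positive rational constants
\[
\epsilon\gg\xi\gg\theta\gg\eta\gg1/C,
\]
each sufficiently small in terms of the preceding ones. Constants in $O(\cdot)$ are absolute, while those in $O_\epsilon(\cdot)$ and $\Omega_\epsilon(\cdot)$ may depend on $\epsilon,\xi,\theta,\eta$. Define
\[
m=\lfloor(1-\xi)k\rfloor,\qquad K=(1-p/2)\frac{4\lambda}{9}\geq k,\qquad g=\lceil\sqrt\lambda\rceil,
\]
\[
\alpha=\frac{1-p}{3}=\frac{3k}{4\lambda},\qquad\beta=\frac{5+p}{9},\qquad\gamma=\frac{1+2p}{9}.
\]
Note that $\alpha+\beta+\gamma=1$ and $\beta=\alpha+2\gamma$.

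We color some edges with $1,\ldots,k$, processing each level before its children. This section describes the construction. Section~\ref{sec:analysis} shows that, with positive probability, every step can be carried out.

\subsection{Ports and test sets}
A \emph{port} at $Y\in\cL$ is a pair $(e,Y)$ with $e\in\delta(Y)$. Each port receives one of three states: \emph{leading}, \emph{blocked} or \emph{free}. It may also \emph{carry} a color. Whenever we color an edge at level $P$, its ports at the children of $P$ carry that color. Initially, the ports at $V\setminus\{s_0\}$ receive the three states independently with probabilities $(\alpha,\beta,\gamma)$, and carry no colors.

Each port at a child of $P$ belongs to one element of level $P$. If that element is a stub or fork, it has a port at $P$, and we can continue upward. In this way, a set $A\subseteq\delta(Q)$ has a \emph{trace} in each level above $Q$, namely the set of elements reached from it. An element has at most one port at a given child, so distinct members of $A$ reach distinct elements.

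Call $X\subseteq U(P)$ \emph{small} if it is nonempty and $D(X)\leq\lambda/\theta$. The \emph{test sets} of $P$ are the sets $I(X),R(X),F(X)$ for small $X$, together with the traces in $P$ of the test sets $R(X),F(X)$ of lower levels. By \eqref{eq:count}, there are $n^{O_\epsilon(1)}$ test sets. Each has size at most $\lambda/\theta$.

\subsection{Processing a level $P$}
\textbf{Step 1: Stubs and forks.} Give colors to the leading ports at $P$ that carry none, so that all leading ports at $P$ carry distinct colors. A stub or fork has the state and color, if any, of its port at $P$. These are passed down as follows.
\begin{itemize}
\item A stub passes its state and color to its port at its end.
\item A leading fork gives its color to both lower edges. The port at one end, its \emph{head}, will be leading, and the other will be blocked. The head is determined in Step~3 or Step~4.
\item A blocked fork chooses a lower edge by a fair coin. This edge receives the color of the fork, if any, and its port is blocked. The other port is leading with probability $\alpha/\beta$, and free otherwise.
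\item A free fork has both lower ports blocked. Its pair of ends is added to a \emph{reserve graph} $W$ on $U$.
\end{itemize}

\textbf{Step 2: The reserve.} Reserve each link and triple independently with probability $p/2$. All ports of a reserved element are blocked, and a uniformly chosen pair of its ends is added to $W$.

\textbf{Step 3: The rounds.} Initially, the unreserved links and triples and the leading stubs and forks are \emph{live}. They remain live until they are \emph{consumed}. In round $t=0,\ldots,m-1$, put
\[
(q_e,w_e)=\begin{cases}
\bigl(\frac1{K-t},\frac{4}{9(K-t)}\bigr)&\text{for links and triples},\\[1mm]
\bigl(\frac1{k-t},\frac{4}{3(k-t)}\bigr)&\text{for stubs and forks}.
\end{cases}
\]
Partition the live elements into $g$ groups so that, for every test set $A$, each group contains a $1/g$ share of the live members of $A$, up to an error of $\eta\lambda/g$. Such a partition exists: by Chernoff's bound, a random one fails with probability at most $g\,n^{O_\epsilon(1)}e^{-\Omega_\epsilon(\sqrt\lambda)}<1$.

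Choose one group $J$ uniformly. Put $x_e=gw_e$ on $J$ and $x_e=0$ elsewhere. Lemma~\ref{lem:balance} below supplies a balanced system whose \emph{real} elements are those of $J$, with weights $(1-4\theta)x_e$ and with each fork divided equally into two opposite hooks. Its other elements are \emph{virtual} links and stubs. Draw an admissible pattern for this system.

If the leader is real, let $i$ be its color. Consume the corresponding stub or fork; a fork takes the head of the leader as its head. Otherwise, let $i$ be a color that is carried by no leading port at $P$ and has not been chosen in an earlier round. In both cases, we say that the round \emph{serves} $i$.

Consume each real link or triple $e$ that is used, and give color $i$ to its edges into the children in $T_e$. Its port at $u\in T_e$ is leading if $u$ marks $e$, and blocked otherwise.

We next pad the probabilities. By (A1) and (A3), given $J$, each $e\in J$ has been consumed with probability at most $gq_e\leq1$. Consume further elements of $J$ at random so that equality holds. A fork consumed in this way chooses its head by a fair coin. Each port of a link or triple in $J$ has been made leading with probability at most $\frac13gq_e$, and blocked with probability at most $\frac59gq_e$. We can therefore assign random states to the remaining ports of consumed links and triples so that each port has law $(\frac13,\frac59,\frac19)$, conditionally on consumption. No edge is colored during padding.

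\textbf{Step 4: Remaining elements.} Each live fork chooses its head by a fair coin. A given link or triple has been consumed with probability $(1-p/2)m/K\leq1-p$. Thus each of its ports has been made leading, blocked or free with probabilities at most
\[
\tfrac13(1-p)=\alpha,\qquad\tfrac p2+\tfrac59(1-p)\leq\beta,\qquad\tfrac19(1-p)\leq\gamma,
\]
respectively. Give the ports of the live links and triples independent states, with the law that makes the overall probabilities $(\alpha,\beta,\gamma)$.

\textbf{Step 5: Completion.} For a served color $i$, let $\Gamma_i$ consist of the sets $T_e$ of the real links and triples used in its round, together with the ends of the leader if it is a hook. For an unserved color, let $\Gamma_i$ have no hyperedges. Choose disjoint sets $W_i\subseteq W$ such that each $\Gamma_i\cup W_i$ is connected on $U$. Give color $i$ to the one or two edges of $G$ representing each member of $W_i$.

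\subsection{Properties of the construction}
No edge is colored twice. The colors already carried by leading ports at a child are distinct, as Step~1 requires. Indeed, each child marks at most one element in a round. If a served color belongs to a leading stub or fork, that element supplies the leader of the round, and its head marks nothing else.

\begin{lemma}\label{lem:connected}
If the construction is completed, every color class contains an $S$-tree.
\end{lemma}
\begin{proof}
We show, from the singletons upward, that for each $P\in\cL$ and each color $i$, one component of color $i$ in $G[P]$ contains $S\cap P$ and the end in $P$ of every edge whose port at $P$ carries $i$. This is trivial for singletons.

At a level $P$, each hyperedge of $\Gamma_i\cup W_i$ is realized by edges of color $i$ whose ports carry $i$. By induction and Step~5, the components belonging to the children are therefore joined into one. Step~1 attaches every stub or fork of color $i$ to this component. Taking $P=V\setminus\{s_0\}$ proves the lemma.
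\end{proof}

The transition probabilities do not depend on the history. In each round, a live element is consumed with conditional probability exactly $q_e$. Given consumption, the head of a fork is uniform, and each port of a link or triple has law $(\frac13,\frac59,\frac19)$. A fork whose state has law $(\alpha,\beta,\gamma)$ gives each lower port the law
\begin{equation}\label{eq:stationary}
\Bigl(\frac\alpha2+\frac\beta2\cdot\frac\alpha\beta,\quad\frac\alpha2+\frac\beta2+\gamma,\quad\frac{\beta-\alpha}{2}\Bigr)=(\alpha,\beta,\gamma).
\end{equation}
These rules therefore give every port the same law.

\section{Analysis of the construction}\label{sec:analysis}
At each level, we keep the following counters over the rounds:
\begin{itemize}
\item $N_0$ counts the rounds with no real leader;
\item $N_h$ counts the hooks that are used without being the leader;
\item $N_h(X)$ counts those among them that cross $X$;
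\item $N_v(X)$ counts the rounds in which a used virtual link crosses $X$.
\end{itemize}
We halt the construction as soon as one of the following estimates fails.
\begin{enumerate}[label=(E\arabic*)]
\item For small $X$ and $A\in\{R(X),F(X)\}$, the numbers of leading, blocked and free members of $A$ are within $\eta\lambda$ of $\alpha|A|$, $\beta|A|$ and $\gamma|A|$.
\item For small $X$, at the start of round $t$, the number of live members of $I(X)$ is within $\eta\lambda$ of $(1-p/2)(1-t/K)|I(X)|$. For $A\in\{R(X),F(X)\}$, the number of live members is within $\eta\lambda$ of $1-t/k$ times the number of leading members.
\item Each of $N_0$, $N_h$, and $N_h(X),N_v(X)$ for small $X$, exceeds the sum of the conditional means of its increments by at most $\eta\lambda$.
\item For every $X$, at least $\frac p6|I(X)|-\eta\lambda$ of the edges added to $W$ in Step~2 cross $X$.
\end{enumerate}
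We first show that every step is possible while these estimates hold, and then bound the probability of halting.

\subsection{The rounds can be carried out}
\begin{lemma}[Balancing]\label{lem:balance}
Under (E1) and (E2), the balanced system required in Step~3 exists. For each small $X$,
\begin{equation}\label{eq:sample}
\Bigl|x(I(X)\cup R(X))-\frac{D(X)}\lambda\Bigr|\leq\theta,\qquad x(F(X))\leq\frac{|F(X)|}\lambda+\theta,
\end{equation}
and the virtual links crossing $X$ weigh at most $9\theta D(X)/\lambda$.
\end{lemma}
\begin{proof}
The definitions give $(1-p/2)(1-t/K)w_e=1/\lambda$ for links and triples, and $\alpha(1-t/k)w_e=1/\lambda$ for stubs and forks. Also, $w_e=O(1/(\xi\lambda))$. Hence (E1), (E2) and the choice of groups give \eqref{eq:sample}, with errors $O(\eta/\xi)\leq\theta$.

Put $H=H(x)+\theta H_0$. Every cut has weight at least $1$. For small sets this follows from \eqref{eq:sample}, and for other sets the term $\theta H_0$ is enough. Every vertex, including $\rho$, has degree at most $1+2\theta$.

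For each vertex $v$ in turn, replace $H$ by $(1-\tau)H+\tau H^v$, where $\tau=1-1/\deg_H(v)\leq2\theta$ and $H^v$ is given by Corollary~\ref{cor:split}. This makes the degree of $v$ equal to $1$, keeps all cuts at least $1$, and increases no cut. The final graph $H'$ therefore has all degrees equal to $1$.

An edge loses weight only when one of its ends is processed, so $H'\geq(1-4\theta)H(x)$ edgewise. Declare the edges of the difference to be virtual stubs if they meet $\rho$, and virtual links otherwise. The resulting system has the cut function of $H'$ and is thus balanced. For small $X$, its virtual elements contribute at most
\[
\theta\frac{D(X)}\lambda+4\theta\Bigl(\frac{D(X)}\lambda+\theta\Bigr)\leq9\theta\frac{D(X)}\lambda.\qedhere
\]
\end{proof}

By admissibility and Lemma~\ref{lem:balance}, the conditional means of the increments of $N_0$, $N_h$, $N_h(X)$ and $N_v(X)$, for small $X$, are at most
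\[
\tfrac14+4\theta,\qquad\tfrac14+\theta,\qquad\frac{|F(X)|}{4\lambda}+\theta,\qquad\frac{21\theta D(X)}\lambda,
\]
respectively. Thus (E3) implies
\begin{equation}\label{eq:counters}
N_0\leq\tfrac14(1-\xi)k+O(\theta k),\quad N_h\leq\lambda,\quad
N_h(X)\leq\frac{1-p}{9}|F(X)|+O(\theta\lambda),\quad N_v(X)=O(\theta D(X)).
\end{equation}
By (E1) with $X=U$, there are at most $3k/4+\eta\lambda$ leading ports at $P$. There are therefore enough colors for Step~1. At least $k/4-\eta\lambda>N_0+1$ colors remain, so a round with no real leader always has a color available. Exactly $m$ colors are served.

\subsection{The reserve is sufficient}
\begin{lemma}\label{lem:complete}
Under (E1)--(E4), Step~5 can be carried out.
\end{lemma}
\begin{proof}
Let $\pi$ be a partition of $U$ with at least two blocks. For a served color $i$, the hypergraph $\Gamma_i$ becomes connected when we add the used virtual links and the used hooks other than the leader. After contracting the blocks, the virtual links between blocks can be replaced by a tree on the blocks they meet. Hence $\df(\Gamma_i,\pi)$ is at most the number of blocks crossed by used virtual links, plus the number of those hooks that join different blocks. An unserved color contributes $|\pi|-1$. It follows that
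\[
\sum_i\df(\Gamma_i,\pi)\leq\sum_{X\in\pi}\bigl(N_v(X)+\tfrac12N_h(X)+k-m\bigr).
\]
By Theorem~\ref{thm:union}, it is enough to prove, for nonempty $X\subsetneq U$, that
\begin{equation}\label{eq:reserve}
|\delta_W(X)|\geq2N_v(X)+N_h(X)+2(k-m).
\end{equation}

If $X$ is not small, the right side is at most $4k+\lambda\leq3\lambda$. By (E4), the left side is at least $\frac p6(\lambda/\theta-\lambda)-\eta\lambda\geq3\lambda$.

If $X$ is small, the free forks contribute at least $\gamma|F(X)|-\eta\lambda$ edges, by (E1). Since $\gamma-(1-p)/9=p/3$, we obtain from (E4), \eqref{eq:counters} and \eqref{eq:IF}
\[
|\delta_W(X)|-N_h(X)\geq\frac p6|I(X)|+\frac p3|F(X)|-O(\theta\lambda)\geq\frac p{18}D(X)-O(\theta\lambda).
\]
The remaining terms of \eqref{eq:reserve} are $O(\theta D(X)+\xi\lambda)$. As $D(X)\geq\lambda$ and $\theta,\xi\ll p$, the inequality follows.
\end{proof}

\subsection{The estimates hold with positive probability}
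\begin{lemma}\label{lem:prob}
The probability of halting is less than one.
\end{lemma}
\begin{proof}
For (E4), each member of $I(X)$ independently contributes a crossing edge with probability at least $\frac p2\cdot\frac23=\frac p3$. The estimate is trivial unless $|I(X)|>6\eta\lambda/p$. In that case, $|I(X)|=\Omega_\epsilon(D(X))$, and Chernoff's bound gives failure probability $e^{-\Omega_\epsilon(D(X))}$. By \eqref{eq:count}, the sum over all sets and levels is less than $1/2$ when $C$ is large.

For each of the $n^{O_\epsilon(1)}$ quantities in (E1)--(E3), we give a martingale, stopped on halting, to which Theorem~\ref{thm:freedman} applies with
\begin{equation}\label{eq:MB}
M=O_\epsilon(\sqrt\lambda),\qquad B=O_\epsilon(\lambda).
\end{equation}
A round is one step of the filtration, and random choices outside the rounds are revealed one element at a time. We use two facts throughout. First, $q_e=O_\epsilon(1/\lambda)$, so $\sum_tq_e=O_\epsilon(1)$ over a level. Second, $J$ meets every test set in $O_\epsilon(\sqrt\lambda)$ elements.

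For (E3), subtract from each counter the sum of its conditional means. Its increments are at most $1+2|J\cap R(U)|$, and their conditional means are $O_\epsilon(1)$. This gives \eqref{eq:MB}.

For (E2), divide the indicator that $e$ is live by its survival probability, which is $(1-p/2)(1-t/K)$ or $1-t/k$. For links and triples, start before Step~2. Each such term is a martingale bounded by $O_\epsilon(1)$. In a round, it changes by $O_\epsilon(1)$ if $e$ is consumed, and by $O_\epsilon(q_e)$ otherwise. Summing over the test set gives \eqref{eq:MB}.

For (E1), fix $A\subseteq\delta(Q)$ and a state. For $e\in A$, let $Z_e$ be the conditional probability, under the transition rules of Section~\ref{sec:construction}, that $(e,Q)$ receives this state. Those rules do not depend on the history, so $Z_e$ is a martingale. By \eqref{eq:stationary}, its initial value is $\alpha$, $\beta$ or $\gamma$, as appropriate.

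Tracing $e$ upward gives a chain of stubs and forks, ending at a link, a triple or an initial port. Only choices made for members of this chain affect $Z_e$. In a round, $Z_e$ changes by at most $1$ if the corresponding element is consumed. Otherwise, it changes by at most $2q_e$, with $q_e$ taken for that element. The trace of $A$ is a test set, so $\sum_{e\in A}Z_e$ has increments $O_\epsilon(\sqrt\lambda)$.

The top member of the chain contributes $O_\epsilon(1)$ to the sum of the conditional means of $|\Delta Z_e|$. Stubs contribute nothing. Every fork makes a given lower port blocked with probability at least $1/2$, whatever its own state. It therefore contracts total variation distance by a factor of at least two. The $j$th fork above $Q$ can thus change $Z_e$ by at most $2^{1-j}$, and it contributes $O_\epsilon(2^{-j})$. Summing over $j$ and over $e\in A$ gives \eqref{eq:MB}.

Taking $a=\eta\lambda$ in Theorem~\ref{thm:freedman}, the total failure probability of (E1)--(E3) is at most $n^{O_\epsilon(1)}e^{-\Omega_\epsilon(\sqrt\lambda)}$. Since $\lambda\geq C\log^2n$, this is less than $1/2$ when $C$ is large.
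\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reduce the graph as in Section~\ref{sec:levels}. By Lemma~\ref{lem:prob}, some run of the construction never halts. Lemmas~\ref{lem:balance} and~\ref{lem:complete}, with \eqref{eq:counters}, show that this run is completed. Lemma~\ref{lem:connected} gives $k$ edge-disjoint $S$-trees.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that connectivity $(9/4+\epsilon)k+O_\epsilon(\log^2|S|)$ guarantees $k$ edge-disjoint Steiner trees. Two gaps separate this statement from Kriesell's conjecture.

The first is the constant, which is optimal for Theorem~\ref{thm:local}. Suppose that leaders have rate $\kappa$ and unmarked ends have rate $2-\kappa$, in place of $3/4$ and $5/4$. Gluing then uses triples at rate $c=3-\kappa$. In the triangle system, a leader requires one hook, and omitting the triple requires two. The expected number of used hooks is therefore at least $\kappa+1-c/3$. It is also at most $1$, which forces $c\geq9/4$. This is a limit of the method and not a counterexample to the conjecture. A smaller constant would have to exploit the joint distribution of several edges entering the same cut.

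The second is the term $\log^2|S|$. It comes from the union bounds over cuts and levels, and plays no part in Theorem~\ref{thm:local} or Corollary~\ref{cor:gap}. We leave open whether connectivity $(9/4+o(1))k$ suffices uniformly in $|S|$.

\end{document}
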